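\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TCL}{\mathrm{TCL}}
\newcommand{\htc}{\mathsf{HTC}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\coTC}{\overline{\TC}}
\newcommand{\tc}[3]{\TC(#1)(#2,#3)}
\newcommand{\cotc}[3]{\coTC(#1)(#2,#3)}
\newcommand{\ced}[2]{\{#1\}^{#2}}
\newcommand{\sq}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\M}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inst}{\mathsf{inst}}
\newcommand{\rul}[3]{{\scriptstyle #1}\;\dfrac{#2}{#3}}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
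\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\title{A Short Soundness Proof for Cyclic Hypersequents\\ in Transitive Closure Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that non-wellfounded proofs in Das and Girlando's hypersequent system for Transitive Closure Logic are sound for standard semantics.
The argument rests on one lemma about a single inference step, and applies to a proof as it stands, substitution steps and instantiation by open terms included.
Formulas within a cedent are treated as occurrences.
We show that some such reading is necessary: if all the identifications permitted by sets are allowed, then an invalid hypersequent has a cyclic proof.
\end{abstract}

\section{Introduction}

\emph{Transitive Closure Logic} ($\TCL$) enriches first-order logic with the means to say that two elements are joined by a finite path in a definable relation.
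Cohen and Rowe \cite{CR18,CR20} equipped it with \emph{non-wellfounded} and \emph{cyclic} sequent calculi, where a derivation may have infinite branches as long as each carries a progressing trace.
Das and Girlando \cite{DG22,DG23} showed that these cyclic proofs, without cut, miss simple validities of Kleene Algebra.
Their remedy is a calculus $\htc$ of \emph{hypersequents}, which are disjunctions of existentially quantified conjunctions (`cedents').
Its correctness condition alternates: each infinite branch needs \emph{some} hypertrace of cedents along which \emph{all} infinite traces progress.

In this work we revisit their Soundness Theorem \cite[Thm.~5.1]{DG22}, which says that every hypersequent with a non-wellfounded $\htc$ proof is valid.
Their argument is the only one we know of.
It first removes substitution steps coinductively, and then inspects the rules three times: to build a false branch and a limit interpretation, to build a false trace, and to check that a distance decreases along that trace.

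Our main result is a simpler proof of this theorem (Thm.~\ref{thm:sound}).
We replace the three inspections by one invariant: a false formula has an immediate ancestor of no greater \emph{rank}, once variable assignments are pulled back from premiss to conclusion.
Only the rule that splits a cedent can break this invariant.
There we discard a largest formula whenever we can, so that the invariant is broken only finitely often along any hypertrace.
The theorem then follows in a few lines.

We retain from \cite{DG22} the plan of finding a false trace within a false branch, and the idea of letting Herbrand functions follow shortest paths.
The descent itself is the usual one of cyclic proof theory \cite{BS11,CR18}, and our local invariant is modelled on the ordinal trace functions of \cite{BGP12}.
To deal with variables we use an `undefined' value and iterate from it, a standard device going back to Kleene \cite{Kle52}.

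The statement of the theorem needs one clarification.
In \cite{DG22} cedents and hypersequents are sets, while ancestry is explained by colouring occurrences.
We follow the occurrences, in that a rule does not silently copy a formula within a cedent (Conv.~\ref{conv:occ}).
In Sec.~\ref{sec:diff} we show that the theorem is false if formulas may be copied \emph{and} hypertraces may merge, and that it holds as soon as either is excluded.
We do not treat the other main result of \cite{DG22}, completeness for Propositional Dynamic Logic, nor the extension by equality.
Our numbered references and comments on proofs concern the arXiv version of that work.

\section{Preliminaries}

\emph{Terms} $s,t$ are built from variables and function symbols, constants being nullary function symbols.
\emph{Literals} $L$ have the form $p(t)$, $\bar p(t)$, $a(s,t)$ or $\bar a(s,t)$, and \emph{formulas} are given by:
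\[
\begin{array}{rl}
A,B\ ::= & L \mid A\wedge B \mid A\vee B \mid \exists xA \mid \forall xA \mid {}\\[2pt]
& \tc{\lambda x,y.A}st \mid \cotc{\lambda x,y.A}st
\end{array}
\]
We usually suppress $\lambda x,y$ and write $A(s,t)$ for $A[s/x,t/y]$.
Substitution always avoids capture.
The \emph{complement} $\bar A$ is the De Morgan dual of $A$, with $\TC$ dual to $\coTC$.
The \emph{size} $|A|$ counts the connectives, quantifiers and closure operators of $A$, so it does not depend on the terms in $A$.

\begin{definition}[Semantics]\label{def:sem}
A \emph{structure} $\M$ consists of a nonempty domain $D$ and a relation on $D$ for each symbol $p$ or $a$.
An \emph{interpretation} $\rho$ gives an operation on $D$ for each function symbol.
Closed formulas, possibly with parameters from $D$, are evaluated by the first-order clauses and the two below.
Here a \emph{path} of length $n\geq1$ from $s$ to $t$ is a sequence $v_0,\dots,v_n$, where $v_0,v_n$ are the values of $s,t$ and $v_1,\dots,v_{n-1}\in D$.
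\begin{itemize}
\item $\tc Ast$ is true iff some path from $s$ to $t$ makes every $A(v_i,v_{i+1})$ true.
\item $\cotc Ast$ is false iff some path from $s$ to $t$ makes every $A(v_i,v_{i+1})$ false. We call such a path a \emph{counterpath}.
\end{itemize}
We write $\models A$ if $A$ is true for all $\M$ and $\rho$.
\end{definition}

\section{Hypersequent calculus for $\TCL$}

We recall the system of \cite[Sec.~4]{DG22}.

\subsection{Annotated hypersequents}

A \emph{cedent} $S=\ced\Gamma\bx$ consists of a finite set $\bx$ of variables and a finite set $\Gamma$ of formulas with $\fv(\Gamma)\subseteq\bx$.
It stands for the closed formula $\exists\bx\bigwedge\Gamma$.
A \emph{hypersequent} $\sq$ is a finite set of cedents and stands for their disjunction.

The rules of $\htc$ are in Fig.~\ref{fig:rules}.
The \emph{principal cedent} of a step is the one displaying $\Gamma$ in the conclusion.
The last six rules are \emph{logical}, and the formula displayed in their conclusion is the \emph{principal formula}.
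A \emph{preproof} is a possibly infinite tree of inference steps.

\begin{figure}[t]
\small
\begin{gather*}
\rul{\init}{}{\ced{\,}\emptyset}
\qquad
\rul{\wk}{\sq}{\sq,\sq'}
\qquad
\rul{\sigma}{\sq}{\sigma(\sq)}
\qquad
\rul{\inst}{\sq,\ced{\Gamma[t/y]}\bx}{\sq,\ced\Gamma{\bx,y}}
\\[8pt]
\rul{\id}{\sq,\ced\Gamma\bx}{\sq,\ced{\Gamma,A}\bx,\ced{\bar A}\emptyset}
\qquad
\rul{\cup}{\sq,\ced\Gamma\bx\qquad\sq,\ced\Delta\by}{\sq,\ced{\Gamma,\Delta}{\bx,\by}}
\\[8pt]
\rul{\wedge}{\sq,\ced{\Gamma,A,B}\bx}{\sq,\ced{\Gamma,A\wedge B}\bx}
\qquad
\rul{\vee}{\sq,\ced{\Gamma,A_i}\bx}{\sq,\ced{\Gamma,A_0\vee A_1}\bx}
\\[8pt]
\rul{\exists}{\sq,\ced{\Gamma,A(z)}{\bx,z}}{\sq,\ced{\Gamma,\exists xA(x)}\bx}
\qquad
\rul{\forall}{\sq,\ced{\Gamma,A(f(\bx))}\bx}{\sq,\ced{\Gamma,\forall xA(x)}\bx}
\\[8pt]
\rul{\TC}{\sq,\ced{\Gamma,A(s,t)}\bx,\ced{\Gamma,A(s,z),\tc Azt}{\bx,z}}{\sq,\ced{\Gamma,\tc Ast}\bx}
\\[8pt]
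\rul{\coTC}{\sq,\ced{\Gamma,A(s,t),A(s,f(\bx))}\bx,\ced{\Gamma,A(s,t),\cotc A{f(\bx)}t}\bx}{\sq,\ced{\Gamma,\cotc Ast}\bx}
\end{gather*}
\caption{The system $\htc$.
The symbols $z$ and $f$ do not occur in the conclusion.
In $\id$, $A$ is closed.
In $\cup$, $\fv(\Delta)\cap\bx=\fv(\Gamma)\cap\by=\emptyset$.
In $\inst$, $t$ may contain variables of $\bx$.
The map $\sigma$ sends constants to closed terms, other function symbols to function symbols of the same arity, and variables injectively to variables.}
\label{fig:rules}
\end{figure}

\begin{convention}[Occurrences]\label{conv:occ}
Read bottom-up, a step does not copy a formula within a cedent.
That is, a principal formula does not also belong to $\Gamma$; in $\cup$ the sets $\Gamma$ and $\Delta$ are disjoint; and $\sigma$ does not send two formulas of one cedent to the same formula.
\end{convention}

Whole cedents are under no such restriction.
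Any displayed cedent may also belong to $\sq$, so cedents can be both retained and merged.

\subsection{Non-wellfounded proofs}

\begin{definition}[Ancestry]
A \emph{link} of an inference step goes from a cedent $S$ of the conclusion to a cedent $S'$ of a premiss.
There are two kinds.
\begin{itemize}
\item \emph{Side links:} $S'\in\sq$ and $S=S'$, each formula being its own \emph{immediate ancestor}.
For the rule $\sigma$ we instead have $S=\sigma(S')$, and $F$ is an immediate ancestor of $\sigma(F)$.
\item \emph{Principal links:} $S$ is the principal cedent and $S'$ is displayed in a premiss.
The formulas that $S'$ inherits from $\Gamma$ or $\Delta$ are their own immediate ancestors (for $\inst$, $F[t/y]$ is that of $F$).
The formulas displayed in $S'$ are immediate ancestors of the principal formula.
\end{itemize}
A formula counts as principal only in a principal link.
\end{definition}

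Note that every cedent of a premiss is the target of a link, and that in any link every formula of $S'$ is an immediate ancestor of some formula of $S$.

\begin{definition}[Traces and proofs]
A \emph{hypertrace} is a maximal chain of links $S_0,S_1,\dots$ along a branch.
A \emph{trace} along it is a maximal sequence of formulas $F_i\in S_i$, each $F_{i+1}$ being an immediate ancestor of $F_i$.
An infinite trace is \emph{progressing} if it eventually consists of $\coTC$-formulas and is principal infinitely often.
An infinite hypertrace is \emph{progressing} if all infinite traces along it are.
A \emph{proof} is a preproof in which each infinite branch has a progressing hypertrace, and it is \emph{cyclic} if it has finitely many distinct subtrees.
We write $\htc\vdash_{\mathit{nwf}}\sq$ if $\sq$ has a proof.
\end{definition}

\section{Soundness of $\htc$}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
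If $\htc\vdash_{\mathit{nwf}}\sq$ then $\models\sq$.
\end{theorem}

For the rest of this section we fix a structure $\M$ with domain $D$.

\subsection{Measuring falsity}

Let $D_\bot=D\cup\{\bot\}$, where the new element $\bot$ means `undefined', and put $u\sqsubseteq v$ if $u=\bot$ or $u=v$.
We allow $\bot$ as a parameter in Dfn.~\ref{def:sem}.
A function with an undefined argument is undefined, and a literal of \emph{either} sign with an undefined argument is false.
The other clauses are unchanged, so quantifiers and the interior points of paths still range over $D$.
An \emph{assignment} is a map $\delta:\bx\to D_\bot$.
Assignments are ordered pointwise, and $F[\delta]$ is the result of substituting $\delta$ into $F$.

\begin{definition}[Rank]
The \emph{rank} of a closed formula $F$ under $\rho$ is
\[
\rk_\rho F=
\begin{cases}
\infty & \text{if $F$ is true,}\\
(|F|,n) & \text{if $F$ is a $\coTC$-formula with a shortest counterpath of length $n$,}\\
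(|F|,0) & \text{if $F$ is any other false formula.}
\end{cases}
\]
Ranks are well-ordered lexicographically, with $\infty$ on top.
\end{definition}

Replacing a closed term by its value does not change a rank.
Moreover,
\begin{equation}\label{eq:mono}
\delta\sqsubseteq\delta' \quad\text{implies}\quad \rk_\rho F[\delta]\leq\rk_\rho F[\delta'].
\end{equation}
Indeed, a term defined under $\delta$ keeps its value under $\delta'$, so a true literal stays true.
All other clauses are positive, so every true formula stays true, by induction on size.
Hence the interior points of a counterpath under $\delta'$ also give a counterpath under $\delta$, and \eqref{eq:mono} follows.
In particular, a cedent $\ced\Gamma\bx$ is false just if every $\delta:\bx\to D_\bot$ falsifies some formula of $\Gamma$.

The logical rules replace a formula by its \emph{blocks}, with $f(\bx)$ in place of $z$ in the case of $\forall$ and $\coTC$:
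\[
\begin{array}{l|l}
\text{formula} & \text{blocks}\\ \hline
A\wedge B & \{A,B\}\\
A_0\vee A_1 & \{A_0\},\quad\{A_1\}\\
\exists xA(x),\ \forall xA(x) & \{A(z)\}\\
\tc Ast & \{A(s,t)\},\quad\{A(s,z),\tc Azt\}\\
\cotc Ast & \{A(s,t),A(s,z)\},\quad\{A(s,t),\cotc Azt\}
\end{array}
\]
Fix $\rho$ and a false closed formula $F$ that is not a literal.
We say that $v\in D_\bot$ \emph{refutes} $F$ if, when $v$ is put for $z$, each block of $F$ contains a formula of rank at most $\rk_\rho F$, and strictly less if $F$ is a $\coTC$-formula.

\begin{lemma}[Unfolding]\label{lem:unfold}
Such an $F$ is refuted by some $v\in D$, and by $\bot$.
If $F$ is not a $\forall$- or $\coTC$-formula, then it is refuted by every $v\in D_\bot$.
\end{lemma}

\begin{proof}
A false formula of smaller size has smaller rank.
So any $v\in D$ will do for $\wedge,\vee,\exists$, and any counterexample will do for $\forall$.

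If $F=\tc Ast$, then $A(s,t)$ is false and, for each $v\in D$, so is one of $A(s,v)$ and $\tc Avt$.
The last formula, when false, has the same rank as $F$.

If $F=\cotc Ast$, take a shortest counterpath $v_0,\dots,v_n$.
If $n=1$, then both blocks contain the false formula $A(s,t)$, and any $v$ will do.
Otherwise take $v=v_1$: then $A(s,v)$ is false and $\cotc Avt$ has a counterpath of length $n-1$.

Finally, as some $v\in D$ refutes $F$, so does $\bot$, by \eqref{eq:mono}.
\end{proof}

\subsection{A single inference step}

The \emph{weight} of a cedent is the pair $(m,k)$, where $m$ is the largest size of a formula in it and $k$ is the number of its formulas of that size (an empty cedent has weight $(0,0)$).
Weights are well-ordered lexicographically.
\emph{No link increases weight}: an immediate ancestor of $F$ is never larger than $F$ and, by Conv.~\ref{conv:occ}, in each link at most one of them is as large as $F$.

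\begin{definition}[Faithful links]
Given $\rho$ and $\rho'$, a link from $S=\ced\Gamma\bx$ to $S'=\ced{\Gamma'}{\bx'}$ is \emph{faithful} if there is a monotone map $\pi:D_\bot^{\bx'}\to D_\bot^{\bx}$ with the following property.
For every $\delta$, each $F\in\Gamma$ with $F[\pi\delta]$ false under $\rho$ has an immediate ancestor $F'\in\Gamma'$ such that
\[
\rk_{\rho'}F'[\delta]\ \leq\ \rk_\rho F[\pi\delta],
\]
and the inequality is strict if $F$ is principal for $\coTC$.
\end{definition}

If the link is faithful and $S$ is false under $\rho$, then $S'$ is false under $\rho'$, since every $\delta$ then falsifies some $F'$.

\begin{lemma}[One step]\label{lem:step}
Suppose that the conclusion of an inference step is false under $\rho$.
Then some premiss is false under some $\rho'$, in such a way that every link into this premiss is faithful or decreases weight.
\end{lemma}

\begin{proof}
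By the preceding observation, falsity need not be checked for the targets of faithful links.
Unless stated otherwise, $\rho'=\rho$ and $\pi$ is the identity.
Except at $\sigma$, we alter $\rho$ only at a symbol absent from the conclusion, so side links are faithful.
This settles $\wk$, and $\init$ cannot occur because its conclusion is true.

\smallskip\noindent$\triangleright$ \textbf{Case $(\sigma)$.}
Let $\rho'(g)$ be the value of $\sigma(g)$ under $\rho$, for each function symbol $g$, and let $(\pi\delta)(\sigma(x))=\delta(x)$.
Corresponding formulas have equal ranks.

\smallskip\noindent$\triangleright$ \textbf{Case $(\inst)$.}
Let $\pi\delta$ send $y$ to the value of $t[\delta]$ and agree with $\delta$ elsewhere.
Again, corresponding formulas have equal ranks.

\smallskip\noindent$\triangleright$ \textbf{Case $(\id)$.}
Since $\ced{\bar A}\emptyset$ is false, the closed formula $A$ is true.
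So any false formula of the principal cedent lies in $\Gamma$ and is its own immediate ancestor.

\smallskip\noindent$\triangleright$ \textbf{Case $(\cup)$.}
By symmetry, suppose that $\Delta$ contains a largest formula of $\Gamma,\Delta$.
If $\ced\Gamma\bx$ is false, take the left premiss.
Its principal link decreases weight, as $\Gamma\cap\Delta=\emptyset$.
Otherwise some $d:\bx\to D$ makes all of $\Gamma$ true.
Take the right premiss, and let $\pi\delta$ agree with $d$ on $\bx$ and with $\delta$ elsewhere.
A formula $F$ falsified by $\pi\delta$ must lie in $\Delta$, and then $F[\pi\delta]=F[\delta]$ because $\fv(\Delta)\cap\bx=\emptyset$.

\smallskip\noindent$\triangleright$ \textbf{Logical rules.}
Let $F$ be the principal formula and let $\pi$ be restriction to $\bx$.
The formulas of $\Gamma$ keep their ranks.
So it suffices that, whenever $F[\pi\delta]$ is false, it is refuted by the value put for $z$.
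For $\wedge,\vee,\exists,\TC$ this holds of every value, by Lem.~\ref{lem:unfold}.
For $\forall$ and $\coTC$, and each $d:\bx\to D$, let $\rho'(f)(d)$ be an element of $D$ that refutes $F[d]$ if $F[d]$ is false, and any element of $D$ otherwise.
The value of $f(\bx)$ under $\delta$ is either the element chosen for $\delta$ or, if $\delta$ is somewhere undefined, $\bot$.
In both cases it refutes $F[\delta]$ when that formula is false.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Thm.~\ref{thm:sound}]
Suppose that $\sq$ has a proof but is false in $\M$ under $\rho_0$.
Repeated use of Lem.~\ref{lem:step} gives an infinite branch whose $i$th hypersequent is false under some $\rho_i$.
Let $(S_i)_{i<\omega}$ be a progressing hypertrace along it.
Weights never increase, so they are constant from some index $k$ on.
For $i\geq k$ the link from $S_i$ to $S_{i+1}$ is therefore faithful, say via $\pi_i$.

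Write $\bot$ also for the nowhere defined assignment.
For fixed $i\geq k$, the assignments
\[
\pi_i\pi_{i+1}\cdots\pi_n(\bot)\qquad(n\geq i)
\]
increase with $n$, since $\bot\sqsubseteq\pi_{n+1}(\bot)$ and the maps are monotone.
Each of their finitely many coordinates changes at most once, so they are eventually equal to some $\delta_i$.
Taking $n$ large gives $\delta_i=\pi_i\delta_{i+1}$.

As $S_k$ is false, $\delta_k$ falsifies some $F_k\in S_k$.
Faithfulness now yields successive immediate ancestors $F_k,F_{k+1},\dots$ whose ranks $\rk_{\rho_i}F_i[\delta_i]$ never increase, and decrease whenever $F_i$ is principal for $\coTC$.
This sequence is the tail of an infinite trace along a progressing hypertrace.
So the ranks decrease infinitely often, which is impossible.
\end{proof}

\section{Differences to \cite{DG22}}\label{sec:diff}

The proof of Thm.~\ref{thm:sound} is complete.
We now compare it with the original and justify Conv.~\ref{conv:occ}.

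\subsection{Comparing the arguments}

Since every node of the branch has its own interpretation and assignment, we need neither the elimination of substitution \cite[Prop.~5.2]{DG22}, nor a limit of partial interpretations, nor any global discipline on the names of variables and Herbrand functions.
The rule inspections of \cite[Lems.~5.4 and~5.6]{DG22} and of the final descent there are all subsumed by Lem.~\ref{lem:step}.

Two of our ingredients address points that the original argument leaves open.
The first is the choice of premiss at $\cup$.
In \cite[Lem.~5.4]{DG22} any false premiss may be taken.
But when both are false, a false formula on the discarded side has no ancestor on the branch, although \cite[Lem.~5.6]{DG22} requires one.
The choice does matter.
Interpret $a$ as the empty relation and apply $\coTC$, $\wk$ and $\cup$ repeatedly to $\ced{\cotc acd}\emptyset$.
Always following the $\coTC$-formula gives a branch that is both false and progressing.

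The second is the value $\bot$.
The assignment of \cite[Dfn.~5.5]{DG22} gives a variable the value of the term that instantiates it, which presupposes that this term is closed.
With open terms a hypertrace may impose equations $y_0=g(y_1)$, $y_1=g(y_2)$, \dots\ that have no solution in $D$.
They always have one in $D_\bot$.

\subsection{Sets vs.\ occurrences}

\begin{proposition}\label{prop:counter}
If Conv.~\ref{conv:occ} is dropped, then some invalid hypersequent has a cyclic proof.
\end{proposition}

\begin{proof}
We omit empty annotations.
For constants $c_0,c_1,d,e,e'$ and $i\in\{0,1\}$ put
\begin{gather*}
T_i=\tc a{c_i}d,\qquad B=T_0\vee T_1,\qquad K(u)=\cotc{\lambda x,y.B}ud,\\
\mathbf R_i=\{\bar a(c_0,c_1)\},\ \{\bar a(c_1,c_0)\},\ \{K(e),T_i\}.
\end{gather*}
Each $\mathbf R_i$ is false when $c_0,c_1,d$ are distinct and $a$ is $\{(c_0,c_1),(c_1,c_0)\}$.
Let $j=1-i$.
The following \emph{round} derives $\mathbf R_i$ from $\mathbf R_0$ and $\mathbf R_1$.
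We list it starting from the conclusion, and suppress the two $\bar a$-cedents, which are retained throughout.
\[
\begin{array}{lll}
1. & \{K(e),T_i\} & \\
2. & \{K(e'),B,T_i\} & \coTC,\ \wk\\
3. & \{K(e'),T_j,T_i\},\ \{K(e'),B,T_i\} & \vee\text{, retaining the principal cedent}\\
4. & \{K(e'),T_j,T_i\},\ \{K(e'),B,T_j\} & \TC,\ \wk,\ \inst\text{ with }c_j,\ \id\\
5. & \{K(e'),T_0,T_1\} & \vee\text{, choosing }T_i\text{; the cedents merge}\\
6. & \{K(e'),T_0\}\quad\text{and}\quad\{K(e'),T_1\} & \cup\text{, copying }K(e')\\
7. & \{K(e),T_0\}\quad\text{and}\quad\{K(e),T_1\} & \sigma\text{ on each premiss}
\end{array}
\]
Iterating rounds gives a preproof with finitely many distinct subtrees.
A hypertrace can cross a round through either cedent of lines 3 and 4.
Through the first, the formula $T_i$ of line 1 reaches line 5 as $T_i$ only.
Through the second, it reaches line 5 as $T_j$ only.

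Given an infinite branch, choose in each round the route on which this formula is discarded at line 6.
Along the resulting hypertrace, a trace that leaves the $K$-formulas ends by the close of the next round.
The only infinite trace thus stays on the $K$-formulas, and it is principal once per round.
So the preproof is a proof.
\end{proof}

Requiring only that $\cup$ be disjoint would not help.
A step $\sigma$ sending both $e_0$ and $e_1$ to $e'$ leads from line 5 to $\{K(e_0),T_0,K(e_1),T_1\}$, which splits disjointly with the same effect.

The example also relies on the merge at line 5.
One may instead read the \emph{cedents} as occurrences, allowing hypersequents to be multisets so that hypertraces never merge.
Copying is then harmless.

\begin{proposition}
Consider a proof, not necessarily obeying Conv.~\ref{conv:occ}, in which each cedent occurrence in a premiss is the target of exactly one link.
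Then its conclusion is valid.
\end{proposition}

\begin{proof}
Delete the ancestry edges that create copies: from a principal formula to its retained copy in $\Gamma$, from a formula of $\Gamma\cap\Delta$ into the right premiss of $\cup$, and from a formula to all but one of its $\sigma$-preimages in a link.
Mark all formulas at the root, and propagate marks upwards along the remaining edges.
Since each cedent is the target of just one link, its marked formulas are exactly the remaining immediate ancestors of the marked formulas at the source of that link.

Now run Sec.~\ref{sec:sound} with each cedent replaced by its marked part.
No marked formula is copied, so weights behave as before.
Lem.~\ref{lem:step} needs two additions.
If the principal formula is unmarked, then the marked formulas are unchanged, and the principal links are faithful with $\rho'=\rho$ and $\pi$ the restriction map.
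At $\id$, the marked part of $\ced{\bar A}\emptyset$ is false, hence nonempty, so $A$ is still true.
The final argument then produces an infinite trace of marked formulas that does not progress.
It lies along a progressing hypertrace of the given proof, a contradiction.
\end{proof}

\section{Conclusions}

We have reduced the soundness of $\htc$ to a property of single inference steps.
The two levels of the progress condition are met by two measures.
Weight ensures that a hypertrace is eventually faithful, and rank then supplies the usual descent along one of its traces.

The rules for equality in \cite[Sec.~7]{DG22} fall outside this argument, since the rule for $\neq$ moves formulas between cedents and so can increase weight.
It would be interesting to find a measure that accommodates them.

\end{document}
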